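\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\sss}{\smallsetminus}

\title{A short construction of knots with large essential systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leininger and Wu proved that a closed, orientable $3$--manifold always
contains hyperbolic knots whose essential geodesic systole is as large as
desired, and that it contains filling knots. We give a short proof of both
results, by gluing copies of one octahedral block to a maximally cusped
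handlebody. The knots are null-homotopic, and the length bound holds for all
loops that are essential in the ambient manifold, geodesic or not.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, orientable $3$--manifold. If
$L\subset M$ is a hyperbolic link, then $M\sss L$ contains a closed geodesic
whose length is bounded in terms of $M$ alone. This is due to Adams and Reid
\cite{AR} when $M$ is not hyperbolic, and to Lakeland and Leininger \cite{LL}
when it is. Leininger and Wu found that no such bound survives if one only
counts curves that remain essential in $M$.

\begin{defn}[\cite{LW1,LW2}]
The \emph{essential systole} $\sys_e(L)$ is the infimum of the hyperbolic
lengths of the loops in $M\sss L$ that are not null-homotopic in $M$. The
\emph{essential geodesic systole} $\sys_e^*(L)$ is the same infimum, restricted
to closed geodesics. We set $\inf\emptyset=\infty$.
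\end{defn}

They constructed links with large essential systole in \cite{LW1}. Biringer
asked whether knots would do, and they answered as follows.

\begin{theorem}[{\cite[Theorem 1.3]{LW2}}]\label{thm:LW}
For each $R>0$, some hyperbolic knot $K\subset M$ has $\sys_e^*(K)>R$.
\end{theorem}

We give a shorter proof, which also gives the bound for $\sys_e$.

\begin{theorem}\label{thm:main}
For each $R>0$, there is a null-homotopic hyperbolic knot $K\subset M$ with
\[ \sys_e^*(K)\geq \sys_e(K)>R. \]
\end{theorem}

The motivation for these results is a question of Freedman and Krushkal
\cite{FK}. Write $i\colon M\sss L\to M$ for the inclusion, and consider maps
$\varphi\colon\Gamma\to M\sss L$ of finite connected graphs. Following
\cite{LW1}, call $L$ \emph{full rank--$m$ filling} if $\varphi_*$ is injective
on $\pi_1(\Gamma)$ whenever
\[ \rank\big(i_*\varphi_*\pi_1(\Gamma)\big)=\rank\big(\pi_1(\Gamma)\big)\leq m. \]
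The link is \emph{filling} in the sense of \cite{FK} if $\varphi_*$ is
injective whenever $i_*\varphi_*$ is onto and $\pi_1(\Gamma)$ has the same rank
as $\pi_1(M)$. So the first property, with $m=\rank(\pi_1(M))$, implies the
second. Freedman and Krushkal asked if filling links always exist. They were
found in rank $2$ by Leininger and Reid \cite[Appendix]{FK}, in rank $3$ by
Stagner \cite{Stagner}, and in general in \cite{LW1}. Filling knots were
obtained in \cite{LW2} by an argument separate from the proof of
Theorem~\ref{thm:LW}. Here they follow from Theorem~\ref{thm:main} in a
paragraph.

\begin{theorem}\label{thm:filling}
For each $m\geq1$, there is a null-homotopic hyperbolic knot in $M$ that is
full rank--$m$ filling. In particular, $M$ contains a filling knot.
\end{theorem}

The proofs in \cite{LW2} start from Cooper--Thurston triangulations, the
locally CAT($-1$) link complements of \cite{LW1}, and an auxiliary link whose
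hyperbolicity is verified by computer. Pleated surfaces and a thick-thin
analysis transfer information from the singular metric to the hyperbolic one.
The filling property then needs negatively curved orbifold Dehn fillings. We
use none of these.

Instead, we cut $M$ into small cells with only \emph{three} faces each. The
faces then trace a pants decomposition on the boundary of a neighborhood $V$ of
the $1$--skeleton. Its curves can be pinched to cusps simply because they
represent distinct embedded cycles in a graph. Adding one octahedral block for
each cell gives a link complement together with its true hyperbolic metric. We
never need to know the geometry of $V$. A volume count shows that a short
closed geodesic passes near few blocks, and a linking argument shows that it is
homotopic in $M$ into the cells of those blocks.

\begin{remark}
Several ideas here belong to Leininger and Wu. From \cite{LW1} we take the use
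of subdivided cubes, links made of circles in faces and around edges, and the
deduction of the filling property in Section~\ref{sec:filling}. From
\cite{LW2} we take the passage from a link to a knot by half twists and
surgery, a technique going back to Adams \cite{Adams1,Adams2}. Our
Lemmas~\ref{lem:count} and~\ref{lem:near} replace the packing argument and the
analysis of polygons dual to edges in \cite[\S4]{LW2}, and are indebted to
them. The octahedral block is well known; see Costantino and Thurston
\cite{CT}. Gluing maximally cusped pieces along pairs of pants before Dehn
filling is a device used by Brock and Dunfield \cite{BD} and, for knots, by
Kent and Purcell \cite{KP}. What we add is the three-sided decomposition, the
direct length estimate it allows, and the observation that the twisting keeps
the knot null-homotopic.
\end{remark}

Section~\ref{sec:prelims} states the classical results that we quote. The links
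and knots are built in Section~\ref{sec:links}. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:systole}, and Theorem~\ref{thm:filling} in
Section~\ref{sec:filling}. No result of \cite{LW1} or \cite{LW2} is assumed.

\section{Preliminaries}\label{sec:prelims}

All $3$--manifolds are orientable, and all hyperbolic metrics are complete
unless we say otherwise. General references are \cite{Thurston,BP}.

\subsection{Cusps and geodesic boundary}
We use four standard facts.
\begin{enumerate}
\item[(H1)] A solid geodesic triangle in $\HH$ lies within distance $1$ of the
union of any two of its sides.
\item[(H2)] Every homeomorphism between finite-area hyperbolic
thrice-punctured spheres is isotopic to an isometry.
\item[(H3)] (Margulis Lemma.) There is $\epsilon_0>0$ such that, in any
hyperbolic $3$--manifold without boundary, the points lying on parabolic loops
of length less than $\epsilon_0$ form a disjoint union of cusp neighborhoods.
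This set contains no closed geodesic.
\item[(H4)] Let $X$ be a finite-volume hyperbolic $3$--manifold with totally
geodesic boundary. Its universal cover is a convex subset of $\HH$ bounded by
disjoint planes. Each end of $X$ that meets $\partial X$ is a \emph{rank-one
cusp}: in the upper half-space model, it is the quotient of a slab
$\{(x,y,t)\mid 0\leq y\leq w,\ t\geq t_0\}$ by $x\mapsto x+1$.
\end{enumerate}
In (H4), the cross-section at height $t$ is an annulus made of closed
horocycles of length $1/t$. Its points are within distance $w/t$ of both walls
of the slab.

\subsection{Maximally cusped handlebodies}
Our source of hyperbolic structures is the existence of maximal cusps.

\begin{theorem}[Maskit \cite{Maskit}, Thurston \cite{Morgan},
Keen--Maskit--Series \cite{KMS}]\label{thm:maxcusp}
Let $V$ be a handlebody of genus at least $3$, and let $P\subset\partial V$ be
a pants decomposition. Suppose that no curve of $P$ is trivial or a proper
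power in $\pi_1(V)$, and that no two are freely homotopic in $V$ as unoriented
curves. Then $V\sss P$ has a finite-volume hyperbolic metric with totally
geodesic boundary.
\end{theorem}

To extract this form from the literature, note that maximal cyclic subgroups of
a free group are malnormal. The hypotheses therefore say that $V$, together
with an annular neighborhood of $P$, is a pared manifold. Thurston's
Hyperbolization Theorem \cite{Morgan} gives a geometrically finite structure on
$V$ with parabolic locus $P$. The components of its domain of discontinuity are
round disks \cite[Theorem I]{KMS}, and it is not Fuchsian because there are
more than two pairs of pants. So its convex core is a copy of $V\sss P$ with
totally geodesic boundary.

\subsection{Dehn filling}
We regard a cusped manifold as a subset of each of its Dehn fillings, namely
the complement of the core curves.

\begin{theorem}[{Thurston \cite[Chapter 5]{Thurston}; see
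\cite[E.5--E.6]{BP}}]\label{thm:dehn}
Let $(N,g)$ be a finite-volume hyperbolic $3$--manifold without boundary.
Select some of its cusps, and on each of them a sequence of distinct slopes.
Let $N(n)$ be the result of filling the selected cusps along their $n$th
slopes. For large $n$, the manifold $N(n)$ has a finite-volume hyperbolic
metric $g_n$, and these metrics can be chosen so that $g_n\to g$ uniformly on
compact subsets of $N$.
\end{theorem}

\subsection{Nielsen equivalence}
The next result is needed only for Theorem~\ref{thm:filling}. Recall that
Nielsen equivalent tuples in a group generate the same subgroup.

\begin{theorem}[Kapovich--Weidmann \cite{KW}]\label{thm:KW}
For each $q\geq1$ there is a constant $\kappa(q)$ as follows. If
$a_1,\dots,a_q\in\PSL_2(\mathbb C)$ are not a free basis of the group they
generate, then $(a_1,\dots,a_q)$ is Nielsen equivalent to a tuple whose first
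entry moves some point of $\HH$ by less than $\kappa(q)$.
\end{theorem}

\section{Constructions of links and knots}\label{sec:links}

\subsection{Triangulations and three-sided cells}\label{sec:cells}
Triangulate $M$ and cut each tetrahedron into four cubes, one at each vertex.
Give $M$ the path metric in which these are Euclidean unit cubes. By
compactness, there is $\rho>0$ such that every loop of diameter less than
$\rho$ in this metric is null-homotopic.

For $k\geq1$, divide each cube into $k^3$ equal cubes, and let $\tau_k$ be the
barycentric subdivision of the result. This is a simplicial triangulation whose
tetrahedra have diameter less than $1/k$. An edge of a small cube either lies
in an edge of a large cube or is surrounded by four small cubes. Hence the
number of tetrahedra around an edge of $\tau_k$ is bounded independently of
$k$. Let $G$ be the $1$--skeleton of $\tau_k$.

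Label each vertex of $\tau_k$ with the dimension of the cube of which it is the
center, so that every tetrahedron has vertices $0,1,2,3$. In each tetrahedron,
cone the $4$--cycle of edges $02$, $21$, $13$, $30$ to the barycenter to obtain
a disk $Q$. It cuts the tetrahedron into two closed balls, which we call
\emph{cells}. The triangles of $\tau_k$ and the disks $Q$ are the \emph{faces},
and by an \emph{edge} we always mean an edge of $G$. An edge is \emph{marked}
if it has type $01$, $12$, $23$ or $30$. The table lists the three faces of
each of the two cells, and under each face its marked edges.
\[
\begin{array}{ccc|ccc}
012&013&Q&023&123&Q\\ \hline
01,\,12&01,\,30&12,\,30&23,\,30&12,\,23&12,\,30
\end{array}
\]
We will use only the following properties of this decomposition.
\begin{enumerate}
\item[(C1)] Each cell has diameter less than $1/k$. Each edge lies in at most
$\nu$ cells, where $\nu$ does not depend on $k$.
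\item[(C2)] The boundaries of the faces are pairwise distinct embedded cycles
in $G$.
\item[(C3)] Each face contains two marked edges. Each cell has three faces, and
any two of them share exactly one marked edge.
\end{enumerate}
Property (C2) holds because a simplex of $\tau_k$ is determined by its
vertices.

Let $V$ be a regular neighborhood of $G$, compatible with the cells. It is a
handlebody, and it deformation retracts to $G$ by a homotopy that preserves
each cell. We choose the retraction $p\colon V\to G$ so that the preimage of
the midpoint of each edge $e$ is a meridian disk $E_e$. For a face $f$ and a
cell $c$, put
\[ D_f=\overline{f\sss V},\qquad B_c=\overline{c\sss V},\qquad
F_c=c\cap\partial V,\qquad P=\bigcup_f\partial D_f. \]
The $D_f$ are disjoint disks. Each $B_c$ is a ball, bounded by three of these
disks together with $F_c$. Thus $F_c$ is a pair of pants, and $P$ is a pants
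decomposition of $\partial V$. The curve $\partial E_e$ is cut by $P$ into
arcs, one in $F_c$ for each cell $c$ containing $e$.

\subsection{An octahedral tangle}\label{sec:block}
On the boundary of a round ball, take three disjoint round disks centered on
the equator. Outside the disks, the equator consists of three arcs. Push these
into the ball within the equatorial plane, sliding their endpoints into the
interiors of the disks; see Figure~\ref{fig:block}. Let $W$ be the ball with
these three arcs and the boundary circles of the three disks removed.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\begin{scope}[shift={(-5,0)}]
\draw[dashed] (-1.5,0)--(1.5,0);
\draw (0,-1.3)--(0,1.3);
\draw[ultra thick,blue] (-1.5,0)--(0,-1.3)--(1.5,0)--(0,1.3)--cycle;
\node[left] at (-1.5,0) {$0$};
\node[below] at (0,-1.3) {$1$};
\node[right] at (1.5,0) {$2$};
\node[above] at (0,1.3) {$3$};
\end{scope}
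\draw (0,0) circle (1.5);
\foreach \a in {90,210,330}{
\begin{scope}[rotate=\a]
\draw[ultra thick] (-35:1.5) arc (-35:35:1.5);
\fill[red] (-35:1.5) circle (2.4pt);
\fill[red] (35:1.5) circle (2.4pt);
\draw[thick,blue] (14:1.5) .. controls (60:0.5) .. (106:1.5);
\end{scope}}
\end{tikzpicture}
\caption{\textbf{Left:} The marked edges of a tetrahedron, in blue.
\textbf{Right:} The equatorial section of the tangle, showing the three disks
(bold), their boundary circles (red) and the three arcs (blue).}
\label{fig:block}
\end{figure}

The equatorial plane cuts $W$ into two combinatorial ideal octahedra. The ideal
vertices of each are the three arcs and three semicircles. Four of its faces
are the regions into which the arcs cut the equatorial disk. They alternate
with the other four, which are three half-disks and half of a pair of pants. So
$W$ is the double of an ideal octahedron along four alternate faces. Take the
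octahedron to be regular. Its dihedral angles are then $\pi/2$, so $W$ acquires
a finite-volume hyperbolic metric whose boundary consists of four totally
geodesic thrice-punctured spheres. We fix this metric.

\subsection{The link and its metric}

\begin{lemma}\label{lem:knot}
There is a null-homotopic knot $K_0\subset M$, disjoint from $V$, that meets
each disk $D_f$ in two points and each ball $B_c$ in a copy of the tangle of
\S\ref{sec:block}.
\end{lemma}

\begin{proof}
For every marked edge $e$, push the circle $\partial E_e$ slightly out of $V$.
This gives a link $J$ with null-homotopic components. By (C3), $J$ meets each
$D_f$ twice. Also by (C3), the circles $\partial E_e$ with $e$ marked meet
$F_c$ in three disjoint arcs, one joining each pair of boundary components.
Such a system of arcs is unique up to homeomorphism, so $J\cap B_c$ is the
required tangle.

Suppose that some $D_f$ meets two different components of $J$. Insert a half
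twist between the two strands in a small ball next to $D_f$. This changes the
tangle in one adjacent $B_c$ by a homeomorphism of $B_c$ that preserves its
three disks and exchanges the two points of $J\cap D_f$. So the tangle keeps
its type. The two components merge into one. Shrinking the small ball to a
point shows that the new component is homotopic to a concatenation of the old
ones, suitably oriented, and so it is null-homotopic.

Repeat this until no $D_f$ meets two components. Any two arcs in a ball $B_c$
end on a common disk, so all three now lie on one component. Balls that share a
disk determine the same component. Since $M$ is connected, the link has become
a knot.
\end{proof}

Let $L=K_0\cup P$ and $N=M\sss L$. Every component of $L$ is null-homotopic in
$M$, and hence so is every peripheral loop of $N$. We call $W_c=B_c\sss L$ the
\emph{block} of the cell $c$, and put $C=V\sss P$. Then $N$ is the union of $C$
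and the blocks, glued along thrice-punctured spheres.

\begin{lemma}\label{lem:metric}
The manifold $N$ has a finite-volume hyperbolic metric $g$ in which $C$ has
totally geodesic boundary and every block is isometric to $W$.
\end{lemma}

\begin{proof}
The curve $\partial D_f$ is homotopic in $V$ to the cycle
$\partial f\subset G$. An embedded cycle in a graph is cyclically reduced,
nontrivial and not a proper power, and distinct embedded cycles are not freely
homotopic. The genus of $V$ is at least $3$, since there are more than two
cells. By (C2), Theorem~\ref{thm:maxcusp} applies and gives a metric on $C$.

Give each block the metric of $W$. By (H2), after isotoping these metrics in
collars of the boundary, all gluing maps are isometries. The metrics therefore
combine to a metric $g$ on $N$ of curvature $-1$ and finite volume. In every
rank-one cusp of every piece, take the cross-section whose horocycles have one
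common small length. These annuli fit together into horospherical tori that cut
off all ends of $N$ as standard cusps. Hence $g$ is complete.
\end{proof}

\subsection{The knots and the theorem revisited}\label{sec:knots}
For $n\geq1$, let $h_n$ be the homeomorphism of $M\sss P$ that makes $n$ full
twists along every disk $D_f$, and define
\[ K_n=h_n(K_0). \]
The map $h_n$ identifies $N$ with the complement of $P$ in $M\sss K_n$. With
suitable orientations, it exhibits $M\sss K_n$ as the Dehn filling of $N$ along
the slope $1/n$ on each component of $P$.

The support of $h_n$ lies in a disjoint union of open balls in $M$, one around
each $D_f$. A straight-line homotopy in each ball shows that
\begin{equation}\label{eq:twist}
h_n\circ\gamma \text{ is homotopic in $M$ to $\gamma$, for every loop $\gamma$
in } M\sss P.
\end{equation}
In particular, $K_n$ is null-homotopic. As $R$ is arbitrary, the following
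statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:specific}
Given $R>0$, there is $k$ such that, for all large $n$, the knot $K_n$ built
from $\tau_k$ is hyperbolic and has $\sys_e(K_n)\geq R$.
\end{theorem}

\section{Hyperbolic knots with large essential systole}\label{sec:systole}

The main point is the corresponding statement for the link $L$.

\begin{proposition}\label{prop:link}
Given $R>0$, there is $k$ such that every loop in $(N,g)$ of length at most $R$
is null-homotopic in $M$.
\end{proposition}

We first explain why this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:specific}]
Fix $k$ by applying Proposition~\ref{prop:link} to $2R$. Let $A\subset N$ be
the compact complement of a system of disjoint open cusp neighborhoods, and let
$A'$ be the closed $2R$--neighborhood of $A$ in $(N,g)$. By
Theorem~\ref{thm:dehn}, for large $n$ the knot $K_n$ is hyperbolic. Moreover,
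pulling its metric $g_n$ back to $N$ by $h_n$, we may assume that the
$g$--length of any path in $A'$ is at most twice its $g_n$--length.

Consider a loop in $M\sss K_n$ of length less than $R$. After a small
perturbation it misses $P$, so it equals $h_n\circ\gamma$ for a loop $\gamma$
in $N$ of $g_n$--length less than $R$. By \eqref{eq:twist}, it is enough to
show that $\gamma$ is null-homotopic in $M$. This holds if $\gamma$ misses $A$,
since then $\gamma$ is peripheral. If $\gamma$ meets $A$, it cannot leave $A'$,
as that would take $g_n$--length at least $R$. So $\gamma$ has $g$--length less
than $2R$, and it is null-homotopic in $M$ by the choice of $k$.
\end{proof}

In the next two lemmas, lengths and distances are measured in $(N,g)$.

\subsection{Counting blocks}

\begin{lemma}\label{lem:count}
For each $r>0$ there is a number $b(r)$, independent of $k$, such that at most
$b(r)$ blocks come within distance $r$ of any given closed geodesic $\gamma$ of
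length at most $r$.
\end{lemma}

\begin{proof}
Choose a compact set $Z\subset W$ so that every point of $W\sss Z$ lies on a
closed horocycle of length less than $\epsilon_0e^{-2r}$. Choose $v>0$ so that
every ball of radius $1$ in $W$ centered in $Z$ has volume at least $v$. These
choices depend only on $r$.

Suppose a point $x$ of a block $W_c\cong W$ is within distance $r$ of $\gamma$.
Then all of $\gamma$ is within distance $2r$ of $x$. Moving a distance $2r$ in
$\HH$ multiplies the horospherical translation length of a parabolic by at most
$e^{2r}$. So if $x\notin Z$, every point of $\gamma$ lies on a parabolic loop
of length less than $\epsilon_0$, contrary to (H3). Thus $x\in Z$.

It follows that each such block contributes volume at least $v$ to the ball of
radius $2r+1$ in $N$ about a fixed point of $\gamma$. The blocks have disjoint
interiors, so we may take $b(r)$ to be the volume of a ball of radius $2r+1$ in
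$\HH$, divided by $v$.
\end{proof}

\subsection{Crossing meridian disks}
Recall the constant $\nu$ from (C1).

\begin{lemma}\label{lem:near}
Let $\gamma$ be a closed geodesic in $N$, and let $Y\subset M$ be the union of
the cells whose blocks come within distance $\nu$ of $\gamma$. Then $\gamma$ is
freely homotopic in $M$ to a loop in $Y$.
\end{lemma}

\begin{proof}
The parts of $\gamma$ that lie in blocks are already in $Y$. What is left is
either a finite collection of geodesic arcs in $C$, meeting $\partial C$
transversely at their endpoints, or all of $\gamma$, lying in the interior of
$C$. Let $\alpha$ be one of these arcs, or $\gamma$ itself in the second case.
Tighten $p\circ\alpha$ in $G$ to a reduced path $\beta$ with the same
endpoints, or to a cyclically reduced loop $\beta$ in the second case. The
deformation retraction preserves cells, so it moves any endpoints of $\alpha$
within $Y$. It therefore suffices to prove that $\beta$ lies in $Y$.

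Suppose not. Since $Y\cap G$ is a subgraph containing any endpoints of $\beta$,
there is an edge $e\not\subset Y$ that $\beta$ traverses.

By (H4), view the universal cover $\widetilde C$ as a convex subset of $\HH$.
Then $\alpha$ is covered by a segment or line
$\widetilde\alpha=\ell\cap\widetilde C$, where $\ell$ is a geodesic line in
$\HH$. The retraction $p$ lifts to a map from $\widetilde C$ to the tree
$\widetilde G$. In this tree, the corresponding lift of $\beta$ is an embedded
segment or line, whose two ends are separated by the midpoint of a lift of $e$.
The preimage of that midpoint is a lift $\widetilde E\subset\widetilde C$ of
$E_e\sss P$. It meets $\widetilde\alpha$ in a compact set and separates the two
ends of $\widetilde\alpha$.

The surface $\widetilde E$ is a disk with $s$ boundary points removed, where
$3\leq s\leq\nu$ is the number of cells containing $e$. Its sides lie, in
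cyclic order, in boundary planes $\Pi_1,\dots,\Pi_s$ of $\widetilde C$. Each
$\Pi_j$ projects into the block of a cell containing $e$. No such cell is
contained in $Y$, so
\begin{equation}\label{eq:far}
d(\widetilde\alpha,\Pi_j)>\nu\qquad\text{for } j=1,\dots,s.
\end{equation}

The end of $\widetilde E$ between its $j$th and $(j+1)$st sides runs out the
slab between $\Pi_j$ and $\Pi_{j+1}$ described in (H4). So it is eventually
within distance $1$ of both planes. Cut off each end that far out, and beyond
$\widetilde E\cap\widetilde\alpha$. This leaves a compact disk $E'$ whose mod
$2$ intersection number with $\ell$ is $1$. Its boundary is a concatenation of
$s$ arcs, the $j$th of which lies in the convex set
\[ U_j=\{x\in\widetilde C\mid d(x,\Pi_j)\leq1\}. \]

Straighten the $j$th arc inside $U_j$, fixing its endpoints. The result is a
geodesic polygon with $s$ sides. Fill it with the fan of $s-2$ triangles from
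one vertex. The first triangle has two sides on the polygon, and each later one
has one side on the polygon and one on the preceding triangle. By (H1) and
induction, the whole fan is within distance $s-2$ of the polygon. Together, the
straightening homotopies and the fan form a singular disk
$\Delta\subset\widetilde C$, bounded by $\partial E'$ and lying within distance
$s-1$ of $\Pi_1\cup\dots\cup\Pi_s$.

By \eqref{eq:far}, $\Delta$ misses $\widetilde\alpha=\ell\cap\widetilde C$, and
so it misses $\ell$. Then $E'+\Delta$ is a mod $2$ cycle in $\HH$ with nonzero
intersection number with the line $\ell$. This is impossible, since $\HH$ is
contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
Let $r=\max\{R,\nu\}$ and take $k>b(r)/\rho$. A loop in $N$ of length at most
$R$ is trivial, peripheral, or homotopic to a closed geodesic $\gamma$ of
length at most $R$. Only the last case needs an argument. By
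Lemmas~\ref{lem:count} and~\ref{lem:near}, $\gamma$ is homotopic in $M$ to a
loop covered by at most $b(r)$ cells. Since this loop is connected, (C1) bounds
its diameter in the cubical metric by $b(r)/k<\rho$. Hence it is
null-homotopic.
\end{proof}

\section{Filling knots}\label{sec:filling}

Theorem~\ref{thm:main} controls parabolic elements as well as loxodromic ones,
so the argument given for links in \cite[\S2]{LW1} works unchanged for our
knots. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Take $K$ from Theorem~\ref{thm:main} with $\sys_e(K)>\kappa(q)$ for all
$1\leq q\leq m$, and identify $\pi_1(M\sss K)$ with a subgroup of
$\PSL_2(\mathbb C)$. Let $\varphi\colon\Gamma\to M\sss K$ be a map for which
$\pi_1(\Gamma)$ and $i_*\varphi_*\pi_1(\Gamma)$ have the same rank $q\leq m$.
We may assume $q\geq1$. Let $a_1,\dots,a_q$ be the images under $\varphi_*$ of
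a basis of $\pi_1(\Gamma)$.

If $\varphi_*$ is not injective, these elements are not a free basis of their
span. Theorem~\ref{thm:KW} then gives generators $a_1',\dots,a_q'$ of
$\varphi_*\pi_1(\Gamma)$ such that $a_1'$ is freely homotopic to a loop of
length less than $\kappa(q)<\sys_e(K)$. Hence $i_*(a_1')=1$, and
$i_*\varphi_*\pi_1(\Gamma)$ is generated by $q-1$ elements, a contradiction.
\end{proof}

\end{document}
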